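# Counting all flows: a cancellation-free proof of the flow representation of Potts correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grimmett showed that the two-point function of the $q$-state Potts model is a ratio of expected numbers of nowhere-zero mod-$q$ flows on a Poisson random graph. We prove this by counting *all* flows in two ways. Under a Poisson average, the nowhere-zero condition costs only a constant factor, so the flow polynomial never has to be evaluated. The proof uses no Tutte polynomial, inclusion–exclusion, deletion–contraction or characters, and all its counts are sums of non-negative terms.

## 1. The theorem

Graphs are finite and may have loops and parallel edges. Each edge has a fixed orientation, which its copies inherit. Fix an integer $q\ge2$. A *flow* on a graph $H$ is a map $E(H)\to\mathbb Z_q$ with zero net outflow at every vertex. Write

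- $N(H)$ for the number of flows on $H$;
- $C(H)$ for the number of flows on $H$ that are non-zero on every edge.

Both equal $1$ if $H$ has no edges.

Let $G=(V,E)$ be a graph with couplings $\lambda_e=\beta J_e\ge0$, and put $\Lambda=\sum_{e\in E}\lambda_e$. For a colouring $\sigma\in\{1,\dots,q\}^V$, let $\delta_e(\sigma)$ be $1$ if the ends of the edge $e$ have the same colour, and $0$ otherwise. The Potts measure is
$$
\pi(\sigma)=\frac{w(\sigma)}{Z},\qquad
w(\sigma)=\prod_{e\in E}e^{\lambda_e(q\delta_e(\sigma)-1)},\qquad
Z=\sum_\sigma w(\sigma).
$$

For $m\in\{0,1,2,\dots\}^E$, let $G_m$ be the graph on $V$ in which each edge $e$ is replaced by $m_e$ parallel copies. Let $G_m^{xy}$ be $G_m$ with one extra edge from $x$ to $y$. Let $P=(P_e)_{e\in E}$ be independent Poisson variables with means $\lambda_e$.

**Theorem** (Grimmett [5, Theorem 4.2]). *For all $x,y\in V$,*
$$
q\,\pi(\sigma_x=\sigma_y)-1=\frac{\mathbb E\,C(G_P^{xy})}{\mathbb E\,C(G_P)}. \tag{1}
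$$

The left side is the quantity called $\sigma(x,y)$ in [5].

## 2. Previous proofs and what is new

Expansions of Potts correlations in flow polynomials go back to Essam and Tsallis [3]. The Poisson form (1) is due to Grimmett [5]; see also [6, Chapter 9]. Björnberg [2, §4.4] rewrote its expectations as probabilities and extended it to more general correlations.

The proofs of (1) known to me first establish the signed formula
$$
q^{|V|}\,C(H)=\sum_\sigma\prod_{e\in E(H)}\bigl(q\delta_e(\sigma)-1\bigr) \tag{2}
$$
for graphs $H$ on $V$. They then sum it over $H=G_m$ with Poisson weights. There are two main routes to (2).

**The rank polynomial.** In [5], the right side of (2) arises as a Taylor coefficient of $Z$. It is multiplied out into an alternating sum over edge sets, which is recognised as a value of Whitney's rank polynomial $W_H$. The evaluation $C(H)=(-1)^{|E(H)|}W_H(-1,-q)$ is then quoted. That evaluation is usually proved by counting all flows and applying inclusion–exclusion.

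**Characters.** The shortest existing route I know is the classical Fourier duality between colourings and flows (see [1], [4] and [11, §2.4]). For an edge $e$ from $u$ to $v$, write $q\delta_e-1=\sum_{a=1}^{q-1}\zeta^{a(\sigma_u-\sigma_v)}$, where $\zeta$ is a primitive $q$th root of unity. Multiply out the product, regroup the exponents by vertices, and use orthogonality to cancel the labellings that are not flows. I regard the resulting proof of (1) as known, and likewise the variant that proves (2) by deletion–contraction.

**What is new.** The proof below needs neither (2) nor any other evaluation of $C$. The easy count $N(H)$ is the sum of $C$ over the spanning subgraphs of $H$. For a fixed graph, recovering $C$ from this relation requires an alternating sum. For a Poisson graph there is nothing to invert, because summing over spanning subgraphs simply multiplies the mean by $e^\Lambda$.

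| | Rank polynomial | Characters | This paper |
|---|---|---|---|
| Main tool | Whitney's evaluation | Fourier orthogonality | double counting |
| Needs formula (2) | yes | yes | no |
| Expands the Potts weight | yes | yes | no |
| Terms that must cancel | signs | roots of unity | none |

Compared with [5], the proof is shorter and removes the quoted theorem. Compared with a tersely written character proof, the saving is in method rather than line count: the transform and the cancellation are both gone.

The ingredients are classical. The count of all flows is standard [11, §2.4]. It also underlies the sign-free couplings between the random-cluster model and weighted flows on $G$ itself [7, 8, 13]. Our argument is in the spirit of those couplings, and of the Lupu–Werner coupling of Ising currents and clusters [10]. The identity for Poisson subgraph sums is an elementary case of the multivariate Mecke formula [9, Chapter 4]. The contribution is the observation that these two facts give (1) directly. Both are proved below.

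## 3. The proof

If $X$ is Poisson with mean $\lambda$, the exponential series gives, with $0^0=1$,
$$
\mathbb E\,z^X=e^{\lambda(z-1)},\qquad
\mathbb E\binom Xn=\sum_{j\ge0}e^{-\lambda}\frac{\lambda^{n+j}}{n!\,j!}=\frac{\lambda^n}{n!}. \tag{3}
$$
We compute $\mathbb E\,N(G_P)$ and $\mathbb E\,N(G_P^{xy})$ in two ways.

**By colourings.** Let $H$ be a graph on $V$ with $k$ components. Choose a spanning tree in each component, using $|V|-k$ edges in all. Arbitrary values on the other edges extend uniquely to a flow. Indeed, prune each tree leaf by leaf: conservation at the leaf forces the value on its tree edge. Conservation at the last vertex is automatic, since the net outflows in a component sum to zero. Also, exactly $q^k$ colourings are constant on every component. Hence
$$
N(H)=q^{|E(H)|-|V|+k}=q^{-|V|}\sum_\sigma\prod_{e\in E(H)}q\delta_e(\sigma). \tag{4}
$$
For $H=G_P$ the product is $\prod_{e\in E}(q\delta_e(\sigma))^{P_e}$, whose mean is $w(\sigma)$ by (3). The extra edge of $G_P^{xy}$ contributes a further factor $q\mathbf 1\{\sigma_x=\sigma_y\}$. Thus
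$$
\mathbb E\,N(G_P)=q^{-|V|}Z,\qquad
\mathbb E\,N(G_P^{xy})=q^{-|V|}Z\cdot q\,\pi(\sigma_x=\sigma_y). \tag{5}
$$

**By supports.** A flow is a nowhere-zero flow on its support. Sort the flows on $G_P$ by the number $m_e$ of copies of each edge $e$ in the support. This gives
$$
N(G_P)=\sum_m C(G_m)\prod_{e\in E}\binom{P_e}{m_e}.
$$
The same formula holds for $N(G_P^{xy})$ with $C(G_m)+C(G_m^{xy})$ in place of $C(G_m)$, since the support either omits or contains the extra edge. By (3), the product of binomial coefficients has mean $\prod_e\lambda_e^{m_e}/m_e!=e^\Lambda\,\mathbb P(P=m)$. All terms are non-negative, so we may take means term by term:
$$
\mathbb E\,N(G_P)=e^\Lambda\,\mathbb E\,C(G_P),\qquad
\mathbb E\,N(G_P^{xy})=e^\Lambda\bigl(\mathbb E\,C(G_P)+\mathbb E\,C(G_P^{xy})\bigr). \tag{6}
$$

Since $0<Z<\infty$, we may divide in (5) and (6) to get
$$
q\,\pi(\sigma_x=\sigma_y)=\frac{\mathbb E\,N(G_P^{xy})}{\mathbb E\,N(G_P)}
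=1+\frac{\mathbb E\,C(G_P^{xy})}{\mathbb E\,C(G_P)}.\qquad\blacksquare
$$

## 4. Supplement: the random-cluster form

This section is not needed for the theorem. It shows that the same count yields the companion result [5, Theorem 4.5], whose proof is deferred there to [6].

For each graph $H$, the number $C(H)$ is a polynomial in $q$ (Tutte [12]), and this defines $C(H)$ for real $q>0$. Let $\phi$ denote expectation for percolation on $G$ in which each edge $e$ is open independently with probability $p_e=1-e^{-q\lambda_e}$. Let $k$ be the number of open clusters.

**Corollary.** *For all real $q>0$ and $x,y\in V$,*
$$
\begin{aligned}
\phi(q^k)&=e^{-(q-2)\Lambda}\,q^{|V|}\,\mathbb E\,C(G_P),\\
(q-1)\,\phi\bigl(q^k\mathbf 1\{x\leftrightarrow y\}\bigr)&=e^{-(q-2)\Lambda}\,q^{|V|}\,\mathbb E\,C(G_P^{xy}).
\end{aligned} \tag{7}
$$

When all $\lambda_e$ are equal, $e^{-(q-2)\Lambda}=(1-p)^{|E|(q-2)/q}$, so the first line is part (ii) of [5, Theorem 4.5]. The ratio of the two lines is part (i), with its Tutte evaluations written as flow polynomials.

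*Proof.* First let $q\ge2$ be an integer. Weighting the law of $P_e$ by $q^{P_e}$ gives $e^{(q-1)\lambda_e}$ times the Poisson law of mean $q\lambda_e$. Under that law, $e$ has at least one copy with probability $p_e$. The first equality in (4) therefore gives
$$
q^{|V|}\,\mathbb E\,N(G_P)=e^{(q-1)\Lambda}\phi(q^k).
$$
By the same equality, the extra edge multiplies $N$ by $q$ if $x$ and $y$ are already connected, and by $1$ otherwise. So
$$
q^{|V|}\,\mathbb E\bigl[N(G_P^{xy})-N(G_P)\bigr]
=e^{(q-1)\Lambda}(q-1)\,\phi\bigl(q^k\mathbf 1\{x\leftrightarrow y\}\bigr).
$$
Now (6) gives (7).

For real $q$, multiply either line of (7) by $e^{(q-1)\Lambda}$. The left side becomes an entire function of $(\lambda_e)$ whose Taylor coefficients are polynomials in $q$. The right side becomes the power series
$$
q^{|V|}\sum_m C(G_m)\prod_{e\in E}\frac{\lambda_e^{m_e}}{m_e!},
$$
or the same series with $G_m^{xy}$ in place of $G_m$. Its coefficients are also polynomials in $q$. Corresponding coefficients agree for every integer $q\ge2$, hence for all $q$. The right side is therefore the Taylor series of the left side, and converges absolutely to it. $\blacksquare$
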